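\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sla}[1]{\not\!#1}
\newcommand{\Disc}{\mathop{\rm Disc}\nolimits}
\renewcommand{\refname}{REFERENCES}

\begin{document}

\begin{center}
{\Large\bf SOFT LEPTON PAIRS\\ AT COMPLETE LEADING ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the rate at which a weakly coupled QCD plasma produces lepton pairs whose energy and invariant mass are of order $gT$. The result is complete at leading order, including the terms that accompany $\ln(1/g)$, and holds for any velocity of the pair. In this domain only the logarithm was known, and only for pairs at rest. The rate is the sum of a soft gluon term, obtained in closed form, and three terms given by explicit integrals. Near the light-cone it reduces to the known collinearly enhanced bremsstrahlung rate.
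\end{abstract}

\section{Introduction}

\subsection{Soft electromagnetic probes}

Photons and lepton pairs leave a quark-gluon plasma almost undisturbed, so their spectra measure the correlations of its electromagnetic current. We study the soft part of these spectra. The plasma is in equilibrium at temperature $T$ and zero chemical potential. It has $N$ colors, $N_f$ massless flavors of charges $e_f$, and a coupling $g\ll1$. Momenta of order $T$ are called hard, and those of order $gT$ soft.

\subsection{Thermal field theory tools for the dilepton rate}

With the metric $(+,-,-,-)$ and $Q=(q_0,{\bf q})$, define $W$ by
\begin{equation}
\Big(\sum_f e_f^2\Big)W(Q)=-\int d^4x\,e^{iQ\cdot x}\av{J^\mu(x)J_\mu(0)} .
\end{equation}
For $q_0\ll T$, the rate of massless lepton pairs and the photon polarization tensor are
\begin{equation}
\frac{dN}{d^4x\,d^4Q}=\frac{\alpha^2\sum_f e_f^2}{6\pi^3Q^2}\,W,
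\qquad
{\rm Im}\,\Pi^\mu{}_\mu=-e^2\Big(\sum_f e_f^2\Big)\frac{q_0}{2T}\,W .
\label{rate}
\end{equation}
The function $W$ is a sum of squared amplitudes for the absorption of a virtual photon, which makes it convenient for power counting.

We use $C_A=N$, $C_F=(N^2-1)/2N$, and
\begin{equation}
m^2=\frac{g^2C_FT^2}{8},\qquad
m_D^2=g^2T^2\Big(\frac{C_A}{3}+\frac{N_f}{6}\Big),\qquad
\kappa=\frac{2Nm^2}{\pi^3}=\frac{g^2NC_FT^2}{4\pi^3}.
\end{equation}
From now on, $\av{\cdots}$ is the average over the direction of a null vector $v=(1,\hat{\bf v})$, or of two independent such vectors $v$ and $w$. We write $\omega_v=v\cdot Q$, or simply $\omega$. This variable is uniformly distributed between $q_0-q$ and $q_0+q$, so it never vanishes for a timelike photon. Two averages will recur:
\begin{equation}
\av{\frac1{\omega^2}}=\frac1{Q^2},\qquad
V^2\equiv\av{\frac{v\cdot w}{\omega_v\omega_w}}
=\frac{\eta^2-(\eta q_0/q-1)^2}{q^2},
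\label{V}
\end{equation}
where $\eta={\rm artanh}(q/q_0)$. At $q=0$, $V^2=1/q_0^2$.

\subsection{Hard thermal loops and the light-cone}

Soft lines require the resummation of hard thermal loops (HTL) \cite{bp}. Aurenche, Gelis, Kobes and Petitgirard \cite{agkp} found that one loop of the resummed theory does not give the rate of soft photons near the light-cone. Bremsstrahlung dominates there, with ${\rm Im}\,\Pi^\mu{}_\mu\sim e^2g^2T^3/q_0$. Their result was later put in closed form \cite{agz} and extended to multiple scatterings \cite{amy,agmz}. For hard energies, the next order is also known, both near the light-cone \cite{nlo,gm} and away from it \cite{laine}.

\subsection{The remaining problem}

The collinear enhancement fades as the invariant mass grows. When $Q^2\sim q_0^2\sim g^2T^2$, bremsstrahlung is one of several mechanisms that all give ${\rm Im}\,\Pi^\mu{}_\mu\sim e^2g^3T^2$, that is $W\sim g^2T^2$. Neither the collinear approximation nor the loop expansion applies. We determine the full coefficient of $g^2T^2$ in this domain. The result is Eq.~(\ref{main}).

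\section{Dilepton production rate at leading order}

\subsection{Results of previous calculations}

Braaten, Pisarski and Yuan \cite{bpy} calculated the resummed quark loop at $q=0$, and Wong \cite{wong} considered it at $q\neq0$. This loop is only part of the answer, and its extrapolation to hard loop momenta is inaccurate.

Aurenche, Gelis, Kobes and Zaraket \cite{agkz1,agkz2} added the two-loop diagrams. They obtained the coefficient of $\ln(1/g)$ at $q=0$, which is the closest earlier result. Moore and Robert \cite{mr} used kinetic theory to obtain the complete rate at $q=0$ in the limit $q_0\ll gT$. To our knowledge, the non-logarithmic terms at $q_0\sim gT$ have not been obtained, nor has the full logarithmic term at $q\ne0$.

We borrow three tools. The first is the intermediate cutoff of Ref.~\cite{by}. The second is a light-cone sum rule \cite{agz,ch}, in the form given in Ref.~\cite{nlo} for hard photons. The third is soft photon factorization \cite{low}, which was applied to this problem in Refs.~\cite{cgr,mr}.

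\subsection{Power counting}

A hard charge moving on a straight line cannot absorb a timelike photon. Absorption needs an event that changes the direction in which charge flows. Suppose that such events occur at a rate $R$ per unit volume, last no longer than $1/q_0$, and turn the flow by an angle $\theta$. They then contribute $R\theta^2/q_0^2$ to $W$; slower events contribute less. Four kinds of events have $R\theta^2\sim g^4T^4$:
\begin{center}
\begin{tabular}{llcc}
 & event & $R$ & $\theta^2$\\ \hline
[G] & a hard quark exchanges or emits a soft gluon & $g^2T^4$ & $g^2$\\
{[F]} & a soft quark is created or destroyed & $g^4T^4$ & $1$\\
{[C]} & a hard parton splits into two & $g^3T^4$ & $g$\\
{[H]} & two hard partons scatter at large angle & $g^4T^4$ & $1$
\end{tabular}
\end{center}
In [F] there are $(gT)^3$ modes per unit volume, each evolving at the rate $gT$. In [C] the photon supplies the invariant mass $s\sim Tq_0$. Hence $\theta^2\sim q_0/T$, and the splitting probability is $g^2$ per time $1/q_0$.

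The other possibilities are smaller.
\begin{itemize}
\item Exchanges of momentum $g^2T$ have $R\sim g^2T^4$ and $\theta^2\sim g^4$.
\item Collinear splittings induced by a scattering have $R\sim g^4T^4$ and $\theta^2\sim g^2$.
\item An additional hard gluon costs a factor $g^2$, and a soft one $g^2n_B\sim g$. In particular, a quark rescatters during the absorption with probability $g^2T/\omega\sim g$, so no ladders need to be resummed.
\item The photon--two-gluon vertex vanishes by charge conjugation. The photon--three-gluon vertex is symmetric in color and has no HTL.
\end{itemize}

We separate the four regions by one cutoff $\Lambda$ on three-momenta, with $gT\ll\Lambda\ll T$. The gluon in [G] and the quarks in [F] lie below $\Lambda$. The three partons in [C] and the exchanged line in [H] lie above it. Then
\begin{equation}
W=W_G+W_F+W_C+W_H .
\end{equation}
Each term diverges only logarithmically, so shifting the argument of the cutoff by $Q$ has no effect at leading order. We drop positive powers of $gT/\Lambda$ and $\Lambda/T$ throughout.

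\subsection{Soft gluons beyond the HTL approximation}

A quark of momentum $P=pv$ absorbs the photon and gives a soft momentum $L$ to the gluon field $a^\mu$. Its final momentum $P'=P+Q-L$ is on shell if $v\cdot L=\omega$. With $\epsilon$ the photon polarization, the two tree diagrams give, through order $p^0$ and up to the factor $gt^a$,
\begin{equation}
\bar u'\sla a\,u\left[\frac{P\cdot\epsilon}{P\cdot Q+Q^2/2}-\frac{P'\cdot\epsilon}{P'\cdot Q-Q^2/2}\right]
+\frac{\bar u'(\sla a\sla Q\sla\epsilon+\sla\epsilon\sla Q\sla a)u}{2P\cdot Q}.
\end{equation}
The terms of order $p$ cancel. We expand the bracket and use $\bar u'\gamma^\mu u\simeq2P^\mu$ and
$\sla a\sla Q\sla\epsilon+\sla\epsilon\sla Q\sla a=2[(a\cdot Q)\sla\epsilon-(a\cdot\epsilon)\sla Q+(Q\cdot\epsilon)\sla a]$.
The amplitude becomes
\begin{equation}
M=-2gt^a\Big(\epsilon-Q\,\frac{v\cdot\epsilon}{\omega}\Big)\cdot\Big(a-L\,\frac{v\cdot a}{\omega}\Big).
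\label{amp}
\end{equation}
Both factors are gauge invariant and orthogonal to $v$, so only their components perpendicular to $\hat{\bf v}$ matter. Summing over photon polarizations with $-g^{\mu\nu}$ gives
\[
\sum|M|^2=\frac{4g^2C_F}{\omega^2}\,\big|\omega\,{\bf a}_\perp-{\bf l}_\perp\, v\cdot a\big|^2 .
\]

We average this over the gluon field in Coulomb gauge, with the $z$ axis along $\hat{\bf v}$. The retarded HTL propagators are
\[
\Delta_L=\frac{-1}{l^2+\Pi_L},\qquad \Delta_T=\frac1{l^2-l_0^2+\Pi_T},
\]
where, with $x=l_0/l$,
\[
\Pi_L=m_D^2\Big(1-\frac x2\ln\frac{x+1}{x-1}\Big),\qquad
\Pi_T=\frac12\big[m_D^2-(1-x^2)\Pi_L\big].
\]
The field correlators are $(2T/l_0)\,{\rm Im}\,\Delta_{L,T}$. The transverse one is weighted by $2\omega^2+l_\perp^2-l_\perp^2(l_z+\omega)^2/l^2$, and $l_z+\omega=l_0$.

There are $4N$ quark and antiquark states. Using $\int_0^\infty dp\,n_F(1-n_F)=T/2$, we find
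\begin{align}
W_G&=4N\int\frac{d^3{\bf p}}{(2\pi)^3}\frac{n_F(1-n_F)}{p^2}\,\frac{\hat q(\omega)}{\omega^2}
=\frac{NT}{\pi^2}\av{\frac{\hat q(\omega)}{\omega^2}},\label{WGq}\\
\hat q(\omega)&=\frac{g^2C_FT}{4\pi}\int dl_\perp^2\int\frac{dl_0}{\pi l_0}\,{\rm Im}\,{\cal R},\label{qhat}\\
{\cal R}&=l_\perp^2\Delta_L+\big[2\omega^2+l_\perp^2(1-x^2)\big]\Delta_T\qquad(l_z=l_0-\omega).\nonumber
\end{align}
This includes the Landau cut (bremsstrahlung) and the gluon poles (Compton scattering). Interference between absorptions on two different quark lines involves the photon--two-gluon vertex and vanishes.

The function $\hat q(\omega)$ is the correlator of the transverse color force along a light ray, which was evaluated in Appendix B of Ref.~\cite{nlo}. The argument is as follows. Since ${\cal R}$ is a retarded correlator of field strengths and $l_0$ varies along a null direction, ${\cal R}$ is analytic for ${\rm Im}\,l_0>0$. It vanishes at infinity. Therefore
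\begin{equation}
\int\frac{dl_0}{\pi l_0}\,{\rm Im}\,{\cal R}={\cal R}\big|_{l_0=0}
=\frac{\omega^2}{l_\perp^2+\omega^2}+\frac{\omega^2+m_D^2}{l_\perp^2+\omega^2+m_D^2}.
\end{equation}
With a cutoff $l_\perp<\mu$, this gives
\begin{equation}
W_G^{(\mu)}=\kappa\av{\ln\frac{\mu^2}{\omega^2}+\Big(1+\frac{m_D^2}{\omega^2}\Big)\ln\frac{\mu^2}{\omega^2+m_D^2}}.
\label{WGmu}
\end{equation}

We must now replace this cutoff by $l<\Lambda$. At large $l_\perp$, the $l_0$ integral in Eq.~(\ref{qhat}) has two parts that are not power suppressed.

The transverse pole gives $2\omega^2/l_\perp^2$ and lies at $l=l_\perp^2/2\omega$. In the terms of Eq.~(\ref{WGmu}) whose coefficient does not contain $m_D^2$, we must therefore set $\mu^2=2\Lambda\omega$.

On the Landau cut, ${\rm Im}\,\Delta_L\simeq\pi m_D^2x/2l^4$ and ${\rm Im}\,\Delta_T\simeq\pi m_D^2x/[4l^4(1-x^2)]$. The cut thus gives
\[
\frac{m_D^2}{l_\perp^2}\int_{-1}^1\frac34(1-x^2)\,dx,\qquad l_\perp^2=l^2(1-x^2).
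\]
With this weight, the mean of $\ln(1-x^2)$ is $2\ln2-\frac53$. In the term proportional to $m_D^2$, we must therefore set $\mu^2=4\Lambda^2e^{-5/3}$.

Making both replacements, we obtain
\begin{equation}
W_G=\kappa\left[\av{\Big(1+\frac{m_D^2}{\omega^2}\Big)\ln\frac{4\Lambda^2}{\omega^2+m_D^2}}-\frac{5m_D^2}{3Q^2}\right].
\label{WG}
\end{equation}

\subsection{Soft quarks}

This region is the one-loop diagram of the resummed theory \cite{bpy,wong}. We need its large-momentum behavior at arbitrary $q$. Let $K'=K+Q$, let a prime denote a function of $K'$, and define
\begin{equation}
\Sigma^\mu=m^2\av{\frac{v^\mu}{v\cdot K}},\qquad D=K-\Sigma,\qquad
B^{\mu\nu}=m^2\av{\frac{v^\mu v^\nu}{\omega_v}\Big(\frac1{v\cdot K}-\frac1{v\cdot K'}\Big)}.
\label{B}
\end{equation}
The HTL propagator is $\sla D/D^2$ and the vertex is $(g^{\mu\nu}+B^{\mu\nu})\gamma_\nu$. The tadpole diagram does not contribute to the trace, because its vertex contains $v^\mu v_\mu=0$.

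Since $\omega_v\neq0$, the integrand is a sum of products of a function of $K$ and a function of $K'$. The Matsubara sum then yields the product of their discontinuities, $\Disc_Kf=i[f(k_0+i0)-f(k_0-i0)]$, times $n_F(k_0)[1-n_F(k_0')]\simeq\frac14$. Taking the Dirac trace, with $B^\mu{}_\mu=0$, we get
\begin{align}
W_F&=N\int_{k<\Lambda}\frac{d^4K}{(2\pi)^4}\,\Disc_K\Disc_{K'}\frac{\cal N}{D^2D'^2},\label{WFint}\\
{\cal N}&=(2+{\rm tr}B^2)\,D\cdot D'-4\,D\cdot B\cdot D'-2\,D\cdot B^2\cdot D'.\nonumber
\end{align}
At $m=0$ this is the Born term $NQ^2/8\pi$. The pole--pole part has bounded support, because $Q$ is timelike. Two domains extend to large $k$.

\medskip\noindent
{\it Spacelike $K$, with $|K^2|\sim k^2$.} Both discontinuities are Landau cuts. The correction to each propagator is of relative order $m^2/k^2$, whereas
\[
\Disc_KB^{\mu\nu}\simeq-\Disc_{K'}B^{\mu\nu}\simeq2\pi m^2\av{\frac{v^\mu v^\nu}{\omega_v}\,\delta(v\cdot K)}
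\]
is of order $m^2/kq_0$. The terms quadratic in $B$ therefore dominate. This discontinuity is orthogonal to $K$, so only ${\rm tr}B^2$ survives, and the integrand is
\[
\frac{8\pi^2m^4}{-K^2}\av{\frac{(v\cdot w)^2}{\omega_v\omega_w}\,\delta(v\cdot K)\,\delta(w\cdot K)} .
\]
For a function of $K^2$, the measure $d^4K\,\delta(v\cdot K)\delta(w\cdot K)$ reduces to $\pi\,d|K^2|/(v\cdot w)$. This domain thus contributes $(Nm^4V^2/\pi)\ln\Lambda$.

\medskip\noindent
{\it The strip $|K^2|\lesssim kq_0$.} We omit logarithms in the estimates. Let $n$ be the null direction close to $K$. Each of the two averages in $B$ has the form $(m^2/k)[a\ln(K^2/k^2)+b]$. Here $a$ and $b$ are smooth in $K/k$, and $a^{\mu\nu}\propto n^\mu n^\nu$ on the light-cone. Their difference is
\[
B^{\mu\nu}=O(m^2/kq_0)\,n^\mu n^\nu+O(m^2/k^2),
\]
so that ${\rm tr}B^2=O(m^4/k^3q_0)$. We also have $\Sigma=O(m^2/k)$ and the exact identities
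\[
K\cdot\Sigma=m^2,\qquad B\cdot K'=\Sigma,\qquad B\cdot K=\Sigma'.
\]
They give
\begin{equation}
\begin{split}
D^2&=K^2-2m^2+O(m^4/k^2),\\
{\cal N}&=2K\cdot K'-8m^2+2Q\cdot(\Sigma'-\Sigma)+O(m^4/k^2).
\end{split}
\label{strip}
\end{equation}
The leading term has one line on its pole and the cut of $\Sigma$ on the other. For $k_0\simeq-k$ we have $\Disc_{K'}{\cal N}\simeq2\pi m^2\omega_n/k$ and $D'^2\simeq-2k\omega_n$. The integrand is then $2\pi^2m^2\delta(K^2)/k^2$, which gives $(Nm^2/4\pi)\ln\Lambda$. The term with $K'$ on its pole gives the same amount.

The remainders in Eq.~(\ref{strip}) are smaller by $m^2/kq_0$, so they converge, and the plasmino residue is exponentially small. Between the two domains, the corrections to the spacelike integrand are powers of $kq_0/|K^2|$. That integrand vanishes linearly on the light-cone, so they converge as well.

\medskip
It follows that
\begin{equation}
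W_F=\kappa\left[\frac{\pi^2}{4}\big(1+2m^2V^2\big)\ln\frac\Lambda m+{\cal F}\Big(\frac{q_0}m,\frac qm\Big)\right].
\label{WF}
\end{equation}
The finite function ${\cal F}$ is defined by the limit $\Lambda\to\infty$ of Eqs.~(\ref{WFint}) and (\ref{WF}).

\subsection{Nearly collinear splittings}

The processes are $\gamma^*q\to qg$, $\gamma^*\bar q\to\bar qg$ and $\gamma^*g\to q\bar q$. They resemble the semi-collinear processes of Ref.~\cite{nlo}, but here the photon is soft and has an arbitrary direction. The invariants are at least of order $\Lambda q_0$, so thermal masses and $Q^2$ are negligible.

Summed over spins and colors, the squared amplitude is $8g^2NC_F(|r|+1/|r|)$. Here $r$ is the ratio of the virtualities of the two quark propagators. All three partons are nearly parallel to one vector $v$. If the external quark lines have energies $p$ and $k$, the virtualities have moduli $2p\omega$ and $2k\omega$. Hence $|r|=p/k$, and the dependence on $Q$ drops out.

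The incoming parton, of energy $E$, has the measure $E\,dE/4\pi^2$. The two-body phase space is $dk/8\pi E$. Therefore
\begin{multline}
W_C=2\kappa\int_{p>k}dp\,dk\,\Big(\frac pk+\frac kp\Big)[1-n_F(k)]\\
\times\Big\{n_F(p)[1+n_B(p-k)]+n_B(p+k)[1-n_F(p)]\Big\}.
\end{multline}
In units of $T$, the statistical factors combine to give
\begin{equation}
W_C=\kappa\int dp\,dk\;\rho(p,k),\qquad
\rho=\Big(\frac pk+\frac kp\Big)\frac{\tanh(p/2)}{\cosh p-\cosh k},
\end{equation}
over the domain $k>\Lambda/T$, $p-k>\Lambda/T$.

The integrand behaves as $p/(k\sinh p)$ for $k\to0$, and as $1/[(p-k)\cosh^2(p/2)]$ for $k\to p$. The $p$ integrals of the two residues are $\pi^2/4$ and $2$. Subtracting both poles, we obtain
\begin{equation}
W_C=\kappa\left[\Big(\frac{\pi^2}4+2\Big)\ln\frac T\Lambda+c\right],
\label{WC}
\end{equation}
where $c$ is the pure number
\begin{multline}
c=\int_0^\infty dp\,\bigg\{\Big[\frac p{\sinh p}+\frac1{\cosh^2(p/2)}\Big]\ln p\\
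+\int_0^pdk\,\Big[\rho(p,k)-\frac{p}{k\sinh p}-\frac1{(p-k)\cosh^2(p/2)}\Big]\bigg\}.
\label{c}
\end{multline}

\subsection{Hard scatterings}

When the exchanged momentum is much larger than $Q$, the photon factorizes from the scattering $12\to34$ \cite{low}. Let $j_i=P_i/(P_i\cdot Q)$. The squared amplitude is multiplied by $-(\sum_i\sigma_ij_i)^2$, where $\sigma_i$ is the charge carried in by leg $i$. Since $j_i^2=0$, this factor is $-\sum_{i<j}\sigma_i\sigma_j\,2j_i\cdot j_j$.

The plasma is isotropic, so we may average over the direction of ${\bf q}$. With one Feynman parameter, and $y_{ij}=P_i\cdot P_j/p_ip_j$, the average of $2j_i\cdot j_j$ is
\begin{equation}
E_{ij}=\int_0^1\frac{2y_{ij}\,dz}{Q^2+2q^2y_{ij}\,z(1-z)}
=\frac{2y_{ij}}{Q^2}\,\frac{{\rm arsinh}\,\xi}{\xi\sqrt{1+\xi^2}},
\qquad \xi^2=\frac{q^2y_{ij}}{2Q^2}.
\label{E}
\end{equation}

The squared tree amplitudes, summed over spins and colors and divided by $4g^4NC_F$, are \cite{amykin}
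\begin{align*}
qq'\to qq':&\quad \frac{s^2+u^2}{t^2},\qquad\qquad
q\bar q\to q'\bar q':\quad\frac{t^2+u^2}{s^2},\\
qg\to qg:&\quad 2C_A\frac{s^2+u^2}{t^2}-2C_F\Big(\frac su+\frac us\Big),\\
q\bar q\to gg:&\quad 2C_F\Big(\frac ut+\frac tu\Big)-2C_A\frac{t^2+u^2}{s^2}.
\end{align*}
For equal flavors, one adds the two channels and an interference term. This term is $(4C_F-2C_A)s^2/tu$ for $qq\to qq$, and $(4C_F-2C_A)u^2/st$ for $q\bar q\to q\bar q$.

In a squared single-channel diagram, the products of the currents of two different quark lines drop out. In the $t$ channel they cancel between quarks and antiquarks. In the $s$ channel they are odd under $3\leftrightarrow4$. The result is therefore proportional to $\sum_fe_f^2$.

We now sum over processes, with a factor $\frac12$ for each identical initial or final pair. We relabel $3\leftrightarrow4$ where necessary, so that every divergence lies in the $t$ channel. With $L=P_3-P_1$, the standard parametrization of phase space \cite{amykin} gives
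\begin{equation}
W_H=\frac{g^4NC_F}{32\pi^5}\int_\Lambda^\infty\! dl\int_{-l}^l\! dl_0
\int_{\frac{l-l_0}2}^\infty\! dp_1\int_{\frac{l+l_0}2}^\infty\! dp_2\int_0^{2\pi}\!\frac{d\phi}{2\pi}\;{\cal M},
\label{WHint}
\end{equation}
\begin{align}
{\cal M}={}&2\,\frac{s^2+u^2}{t^2}\,E_{13}\big(C_Af_{FBFB}+N_ff_{FFFF}\big)\nonumber\\
&+\frac{t^2+u^2}{s^2}\,E_{12}\big(N_ff_{FFFF}-C_Af_{FFBB}\big)\nonumber\\
&+2C_F\Big[\frac ut\,E_{12}f_{FFBB}-\Big(\frac st+\frac ts\Big)E_{14}f_{FBBF}\Big]\nonumber\\
&+\Big(C_F-\frac{C_A}2\Big)\Big[\frac{s^2}{tu}X+\frac{2u^2}{st}Y\Big]f_{FFFF}.
\label{M}
\end{align}
Here $f_{abcd}=n_a(p_1)n_b(p_2)[1\pm n_c(p_3)][1\pm n_d(p_4)]$, and
\begin{align*}
X&=E_{13}+E_{24}+E_{14}+E_{23}-E_{12}-E_{34},\\
Y&=E_{13}+E_{24}-E_{14}-E_{23}+E_{12}+E_{34}.
\end{align*}
The kinematics are $p_3=p_1+l_0$, $p_4=p_2-l_0$, $t=l_0^2-l^2$, $u=-s-t$ and
\[
s=\frac{-t}{2l^2}\Big[(p_1+p_3)(p_2+p_4)+l^2-\cos\phi\,\sqrt{(4p_1p_3+t)(4p_2p_4+t)}\Big].
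\]

The last line of Eq.~(\ref{M}) is integrable, because $X$ and $Y$ vanish at the poles in $t$ and $u$ that they multiply. The only divergence is at $l\to0$. There $P_1=p_1v$, $P_2=p_2w$ and $s=2p_1p_2\,v\cdot w$, and
\begin{equation}
W_H\simeq\frac{g^4NC_F}{16\pi^5}\int p_1dp_1\,p_2dp_2\av{\int\frac{d|t|}{s}\,{\cal M}}.
\label{smallt}
\end{equation}

For gluon exchange, $E_{13}\simeq|t|/p_1^2Q^2$. The $p_2$ integral is
\[
\int p_2^2\,dp_2\,\big[C_An_B(1+n_B)+N_fn_F(1-n_F)\big]=\frac{\pi^2Tm_D^2}{g^2},
\]
and Eq.~(\ref{smallt}) gives $\kappa(m_D^2/Q^2)\int d|t|/|t|$.

For quark exchange, the two terms of the third line of Eq.~(\ref{M}) are equal. The current factor averages to $2V^2$, and each energy integral is $\int p\,dp\,n_F(1+n_B)=\pi^2T^2/8$. This gives $\kappa(\pi^2m^2V^2/4)\int d|t|/|t|$.

Altogether,
\begin{equation}
W_H=\kappa\left[\Big(\frac{\pi^2m^2V^2}{2}+\frac{2m_D^2}{Q^2}\Big)\ln\frac T\Lambda+\frac{m^2}{q_0^2}\,{\cal H}\Big(\frac q{q_0}\Big)\right].
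\label{WH}
\end{equation}
The finite function ${\cal H}$ is defined by the limit $\Lambda\to0$ of Eqs.~(\ref{WHint}) and (\ref{WH}).

\subsection{Sum of the four contributions}

The coefficients of $\kappa\ln\Lambda$ in Eqs.~(\ref{WG}), (\ref{WF}), (\ref{WC}) and (\ref{WH}) are
\begin{center}
\begin{tabular}{ccccc}
[G] & $+2$ & $+2m_D^2/Q^2$ & & \\
{[F]} & & & $+\pi^2/4$ & $+\pi^2m^2V^2/2$\\
{[C]} & $-2$ & & $-\pi^2/4$ & \\
{[H]} & & $-2m_D^2/Q^2$ & & $-\pi^2m^2V^2/2$
\end{tabular}
\end{center}
Each column sums to zero for every $Q$. The two entries of a column come from independent calculations, so these are four checks of the decomposition.

The average in Eq.~(\ref{WG}) is elementary. At $\Lambda=T$, a primitive of its integrand is
\begin{equation}
\Phi(\omega)=\Big(\omega-\frac{m_D^2}\omega\Big)\ln\frac{4T^2}{\omega^2+m_D^2}+2\omega-4m_D\arctan\frac\omega{m_D}.
\end{equation}
The leading-order rate is therefore given by Eq.~(\ref{rate}) with
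\begin{equation}
\boxed{\begin{aligned}
W=\frac{g^2NC_FT^2}{4\pi^3}\bigg\{&\frac{\pi^2}4\big(1+2m^2V^2\big)\ln\frac Tm
+\frac{\Phi(q_0+q)-\Phi(q_0-q)}{2q}\\
&-\frac{5m_D^2}{3Q^2}+c+{\cal F}\Big(\frac{q_0}m,\frac qm\Big)+\frac{m^2}{q_0^2}\,{\cal H}\Big(\frac q{q_0}\Big)\bigg\}.
\end{aligned}}
\label{main}
\end{equation}
This result has the following features.

(i) By the power counting of Section 2.2, the corrections to the braces vanish as a positive power of $g$, up to logarithms, at fixed $q_0/m$ and $q/m$ with $q<q_0$. One must exclude the quasiparticle thresholds of ${\cal F}$, such as the van Hove peaks of Ref.~\cite{bpy}, where damping matters.

(ii) The logarithmic term is known in closed form for all momenta:
\begin{equation}
W=\kappa\left[\frac{\pi^2}4+2+\frac{\pi^2m^2V^2}2+\frac{2m_D^2}{Q^2}\right]\ln\frac1g+O(g^2T^2).
\label{LL}
\end{equation}
Toward the light-cone, gluon exchange grows as $1/Q^2$, while quark exchange grows only as $V^2\simeq(2\eta-1)/q_0^2$.

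(iii) No magnetic mass is needed. The constraint $v\cdot L=\omega\geq q_0-q$ keeps the gluon momentum away from zero.

(iv) The quantities $c$, ${\cal F}$ and ${\cal H}$ contain no cutoff and no explicit dependence on $g$ or $T$. The function ${\cal F}$ is also independent of $N$ and $N_f$. They are given by explicit integrals, which we have not evaluated numerically.

\subsection{Comparison with known limits}

{\it Pairs at rest.} At $q=0$, the four terms of Eq.~(\ref{LL}) agree with the four logarithms in Eq.~(34) of Ref.~\cite{agkz2}. For $q_0\ll m$, the full logarithm exceeds its soft quark part by the factor $1+4m_D^2/\pi^2m^2$. This is $4.2$ for $N=3$ and $N_f=2$, in agreement with the factor of about four found in Ref.~\cite{mr}.

\medskip\noindent
{\it Large mass.} For $Q^2\gg m^2$, we can evaluate ${\cal F}$. Through order $m^2$ it suffices to use Eq.~(\ref{strip}), keeping $2m^2$ in the denominators as a regulator. The terms $2K\cdot K'-8m^2$ give
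\[
\frac N{8\pi}(Q^2+4m^2)\sqrt{1-\frac{8m^2}{Q^2}}=\frac{NQ^2}{8\pi}+O(m^4/Q^2).
\]
By the symmetry $K\leftrightarrow-K'$, the remaining term is equivalent to $4m^2\av{\omega_v/v\cdot K'}$. We evaluate it at fixed $v$ in the rest frame of $Q$, with $M^2=Q^2$. Its pole--pole part is $-(Nm^2/2\pi)\ln(M^2/2m^2)$. Its pole--cut part is $(Nm^2/\pi)\int dE/(2E-M)$, where the quark energy $E$ runs from $M/2+m^2/M$ to $\Lambda\omega/M$. The regulator cancels, and the sum is $(Nm^2/2\pi)\av{\ln(2\Lambda\omega/Q^2)}$.

Adding $W_G$ and $W_C$, we find
\begin{equation}
W\simeq\frac{NQ^2}{8\pi}+\kappa\left[\frac{\pi^2}4\av{\ln\frac{2T\omega}{Q^2}}+2\av{\ln\frac{2T}\omega}+c\right].
\end{equation}
At $q=0$ the bracket is $(\pi^2/4+2)\ln(2T/q_0)+c$. Its logarithm is that of unresummed two-loop perturbation theory; see Eq.~(35) of Ref.~\cite{agkz2}.

\medskip\noindent
{\it Approach to the light-cone.} For $Q^2\ll q_0^2$, only small-angle gluon exchange grows as $1/Q^2$. Using the cutoff $\mu$ for this term, Eq.~(\ref{WGmu}) gives $\kappa(m_D^2/Q^2)\ln(\mu^2/m_D^2)$.

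In Eq.~(\ref{smallt}) we must now keep the full $E_{13}$, with $y_{13}=|t|/2p_1^2$. By Eq.~(\ref{E}), the logarithmic integral becomes
\[
\int_0^1dz\int_{\mu^2}^\infty\frac{d|t|}{|t|}\,\frac1{1+z(1-z)\,q_0^2|t|/Q^2p_1^2}
\simeq\ln\frac{Q^2p_1^2}{q_0^2\mu^2}+2 .
\]
With the weight $n_F(1-n_F)$, the mean of $\ln p_1$ is $\ln(\pi T/2)-\gamma_E$. Hence
\begin{equation}
W\simeq\kappa\,\frac{m_D^2}{Q^2}\left[\ln\frac{\pi^2T^2Q^2}{4q_0^2m_D^2}+2-2\gamma_E\right].
\label{lc}
\end{equation}

Compare this with the collinear rate of Ref.~\cite{agkp}, in the form given by Eqs.~(1), (22) and (29) of Ref.~\cite{agz}. For soft $q_0$ and $Q^2/q_0^2\gg g^2$, that rate is
\[
W=\frac{16\kappa}{Tq_0^2}\int_0^\infty dp\,p^2n_F(1-n_F)\,F\Big(\frac{4Q^2p^2}{q_0^2m_D^2}\Big),\qquad
F(x)\simeq\frac{\ln(x/4)+2}{2x}.
\]
This equals Eq.~(\ref{lc}), including the constant under the logarithm.

Closer to the light-cone, rescattering becomes important. The mean squared deflection during the formation time $q_0/Q^2$ is of order $g^4Tq_0/Q^2$. It reaches the squared emission angle $Q^2/q_0^2$ when $Q^2/q_0^2\sim g^{3/2}$. The resummation of Ref.~\cite{agmz} then takes over.

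\section{Conclusions}

Equation~(\ref{main}) gives the complete leading-order rate of soft lepton pairs away from the light-cone. It extends the bremsstrahlung result of Ref.~\cite{agkp} to invariant masses comparable with the energy. It also extends the leading logarithm of Ref.~\cite{agkz2} to nonzero momentum and supplies the terms that accompany it. Beyond the resummed quark loop, the rate requires a force correlator along a light ray and two sets of tree-level processes, and no further resummation.

The numerical evaluation of $c$, ${\cal F}$ and ${\cal H}$ remains to be done. It would show how accurate the logarithmic approximation is at moderate coupling. Separating the transverse and longitudinal rates would require, in addition, the HTL vertex with two photons and two quarks, which drops out of the trace.

\end{document}
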